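\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bE}{\mathbf E}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Large systems of repellent Brownian motions]{Large systems of repellent Brownian motions at positive temperature: all dimensions, hard cores and the scattering length}
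\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ Brownian motions on a fixed time interval, with a repulsion either between their paths (Hartree model) or between their positions at equal times (canonical model). In every dimension, and for arbitrary nonnegative pair potentials of vanishing range, we prove a large deviation principle for the empirical path measure as $N\to\infty$. The rate function is of Gross--Pitaevskii type, and its coupling constant is the limit of a second virial coefficient.

Adams, Bru and K\"onig treated the occupation measures of the Hartree model for $d\in\{2,3\}$ and potentials in $L^1\cap L^2$. Their formula turns out to hold for all integrable potentials precisely when $d\le4$. The constant is renormalised in $d=5$ and vanishes in $d\ge6$, and we identify it for all other scales of the range as well. For the canonical model in $d=3$ we obtain the free energy at every fixed temperature in terms of the scattering length, a problem left open in that work.
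\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Background}
The ground state energy of a dilute trapped Bose gas is asymptotically given by the Gross--Pitaevskii formula, in which the pair potential survives only through its scattering length \cite{LSY}. At inverse temperature $\beta<\infty$, the Feynman--Kac formula leads to $N$ Brownian paths of length $\beta$ that repel each other at equal times. This is the \emph{canonical model}. Adams, Bru and K\"onig \cite{ABKa} introduced a more tractable relative, the \emph{Hartree model}, in which all pairs of times interact.

In \cite{ABKb} they proved a large deviation principle for the mean occupation measure of the Hartree model, with $\beta$ fixed and $N\to\infty$. They take $d\in\{2,3\}$, a continuous confining trap, and the pair potential $N^{d-1}v(N\,\cdot)$ with $v\in L^1\cap L^2$. The restriction on $d$ comes from their use of intersection local times. They expected the $L^2$ condition to be technical, and they left the canonical model open. Adams, Mukherjee and Vogel \cite{AMV} later showed, again for $d\in\{2,3\}$ and $v\in L^1\cap L^2$, that the formula of \cite{ABKb} tends to the Gross--Pitaevskii formula as $\beta\to\infty$. They too list the many-particle limit of the canonical model at fixed $\beta$, and the subsequent limit $\beta\to\infty$, as open.

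Here we prove one theorem that covers both models, all dimensions and all repulsive potentials of vanishing range. The models and results are presented in Sections~\ref{sec-model}--\ref{sec-qsm}. Section~\ref{sec-var} deals with the rate function, Section~\ref{sec-proof} proves the large deviation principle, and Section~\ref{sec-const} computes the coupling constants. Standard tools are listed in the Appendix.

\subsection{The models}\label{sec-model}
Fix $d\ge1$ and $\beta>0$, and let $\Omega=C([0,\beta],\R^d)$. Let $\P_x$ be the law of Brownian motion with generator $\Delta$ started at $x$, and let $p_t(x)=(4\pi t)^{-d/2}\e^{-|x|^2/4t}$. We write $\P_\n=\int\n(\d x)\P_x$ and $\W=\int\d x\,\P_x$. Given a measurable trap $W\colon\R^d\to[0,\infty]$, a single path is weighted with one of the measures
$$
\text{(F)}\quad P=\e^{-\int_0^\beta W(\omega_t)\d t}\,\P_\m,\qquad\qquad
\text{(L)}\quad P=\e^{-\int_0^\beta W(\omega_t)\d t}\int\d x\,p_\beta(0)\P^\beta_{x,x}.
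$$
In the free case (F), $\m$ is any initial distribution. In the loop case (L), $\P^\beta_{x,x}$ is the law of the Brownian bridge from $x$ to $x$. We only assume that $0<P(\Omega)<\infty$.

\medskip\noindent\textbf{Assumption (v).} \emph{The functions $v_N\colon\R^d\to[0,\infty]$ are measurable and even, and $N\int_{|x|>r}v_N(x)\,\d x\to0$ as $N\to\infty$, for every $r>0$.}
\medskip

The two models correspond to two measures on pairs of times,
$$
\kappa(\d s,\d t)=\beta^{-1}\d s\,\d t\quad\text{(Hartree)},\qquad
\kappa(\d s,\d t)=\d s\,\delta_s(\d t)\quad\text{(canonical)}.
$$
The interaction of $N$ paths $\omega^1,\dots,\omega^N$ is
$$
K_N=\sum_{i<j}U_N(\omega^i,\omega^j),\qquad U_N(\omega,\omega')=\int_{[0,\beta]^2}v_N(\omega_s-\omega'_t)\,\kappa(\d s,\d t).
$$
We study the empirical measure $L_N=\frac1N\sum_i\delta_{\omega^i}$ through the unnormalised law
$$
Z_N(\mathcal A)=\int\1\{L_N\in\mathcal A\}\,\e^{-K_N}\,\d P^{\otimes N},\qquad\mathcal A\subset\Mcal_1(\Omega),
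$$
whose total mass is denoted by $Z_N$. Spaces $\Mcal_1$ of probability measures carry the weak topology.

\subsection{Results}
For a finite measure $Q$ on $\Omega$, let $Q_t$ be its marginal at time $t$, and let $\mu_Q=\frac1\beta\int_0^\beta Q_t\,\d t$. Thus $\overline\mu_N=\mu_{L_N}$ is the mean of the normalised occupation measures. For a measure $\mu$ on $\R^d$, let $\|\mu\|_2$ be the $L^2$-norm of its density, and $\infty$ if there is no density. Put
$$
\Ecal(Q)=\beta\|\mu_Q\|_2^2\quad\text{(Hartree)},\qquad \Ecal(Q)=\int_0^\beta\|Q_t\|_2^2\,\d t\quad\text{(canonical)}.
$$
Let $H(Q|P)=\int\log\frac{\d Q}{\d P}\,\d Q$ be the relative entropy, equal to $\infty$ unless $Q\ll P$. The potential enters our result only through the two-path quantity
\begin{equation}\label{gammaN}
\gamma_N=\frac N\beta\int\big(1-\e^{-U_N}\big)\,\d(\P_0\otimes\W).
\end{equation}

\begin{theorem}[Many-particle limit]\label{main}
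Consider either model, in case {\rm(F)} or {\rm(L)}, in any dimension. Let Assumption~{\rm(v)} hold, and let $\gamma_N\to\gamma\in[0,\infty)$. If $\gamma=0$ in case {\rm(F)}, assume that $\m$ has a density. Then $Z_N(\cdot)$ satisfies a large deviation principle on $\Mcal_1(\Omega)$ with speed $N$ and rate function
$$
\Ical_\gamma(Q)=H(Q|P)+\frac\gamma2\,\Ecal(Q)\qquad(0\cdot\infty=0).
$$
The level sets of $\Ical_\gamma$ are compact. If instead $\gamma_N\to\infty$, then $\frac1N\log Z_N\to-\infty$.
\end{theorem}

We allow $\Ical_\gamma\equiv\infty$, which can happen for singular $\m$. Otherwise $\Ical_\gamma$ has a unique minimiser by strict convexity, and $L_N$ converges to it in probability under the normalised measure.

The convergence of $\gamma_N$ is necessary in case (L), and in case (F) if $\m$ has a density. Indeed, $\min\Ical_\gamma$ is then finite and strictly increasing in $\gamma$, and the theorem holds along subsequences. So $\frac1N\log Z_N$ converges in $[-\infty,\infty)$ if and only if $\gamma_N$ converges in $[0,\infty]$. Nor can the proviso for $\gamma=0$ be dropped. In the canonical model with $d=3$ and $\m=\delta_0$, hard spheres of radius $N^{-2}$ give $\gamma=0$ but $Z_N=0$.

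The energy functional of \cite{ABKb} is
$$
J_\beta(\mu)=\sup_{f\in C_{\rm b}(\R^d)}\Big(\langle f,\mu\rangle-\frac1\beta\log\E_\m\big[\e^{\int_0^\beta f(\omega_t)\d t}\big]\Big).
$$

\begin{cor}[Occupation measures]\label{cor-occ}
In the Hartree model, case {\rm(F)}, under the assumptions of Theorem~\ref{main} with $\gamma<\infty$, the measures $\overline\mu_N$ satisfy a large deviation principle under $\e^{-K_N}P^{\otimes N}$ with speed $N\beta$ and rate function
$$
J_\beta(\mu)+\langle W,\mu\rangle+\frac\gamma2\|\mu\|_2^2 .
$$
\end{cor}

For $\mu=\phi^2\d x$ and $\gamma=\int v$, this is the rate function of \cite[Th.~1.1]{ABKb}. The next result identifies $\gamma$.

\begin{theorem}[Coupling constant of the Hartree model]\label{thm-const}
Let $v\colon\R^d\to[0,\infty]$ be even with $\bar v=\int v\in(0,\infty)$. Let $v_N=N^{-1}\eps_N^{-d}v(\cdot/\eps_N)$ with $\eps_N\to0$.
\begin{enumerate}
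\item[(i)] If $d\le3$, then $\gamma_N\to\bar v$.
\item[(ii)] If $d=4$ and $\log(1/\eps_N)/(N\beta)\to\lambda\in[0,\infty]$, then
$$\gamma_N\to\frac{\bar v}{1+\lambda\bar v/(4\pi^2)}.$$
\item[(iii)] If $d\ge5$ and $\eps_N^{4-d}/(N\beta)\to\lambda\in[0,\infty]$, then
$$
\gamma_N\to\int v(z)\,\E\big[\Psi(\lambda Y_z)\big]\,\d z,\qquad Y_z=\int_{\R^2}v(z+B_s-B'_t)\,\d s\,\d t.
$$
Here $B,B'$ are independent two-sided Brownian motions from $0$, and $\Psi(y)=(1-\e^{-y})/y$ is extended continuously to $[0,\infty]$. The limit decreases strictly from $\bar v$ at $\lambda=0$ to $0$ at $\lambda=\infty$.
\item[(iv)] If $d\ge5$ and $\eps_N=N^{-1/(d-4)}$, then $\gamma_N$ has a limit in $(0,\infty)$ even if $v$ is integrable only outside some ball.
\end{enumerate}
\end{theorem}

The scale in \cite{ABKb} is $\eps_N=1/N$. On this scale, the conclusion of that paper therefore holds for all $v\in L^1$, all $\m$ and all measurable traps if $d\le4$. In $d=5$ the constant lies strictly between $0$ and $\bar v$, and in $d\ge6$ it is $0$. Part (iv) includes mutually avoiding Wiener sausages.

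\subsection{Relation with quantum statistical mechanics}\label{sec-qsm}
Let $d=3$, and let $v\colon\R^3\to[0,\infty]$ be even and integrable outside some ball. Its scattering length $a$ is given by
$$
4\pi a=\inf_{\phi\in H^1(\R^3)}\Big(\|\nabla\phi\|_2^2+\frac12\int v\,(1-\phi)^2\Big).
$$
Put $v_N=N^2v(N\,\cdot)$ and consider the operator
$$
H_N=\sum_{i=1}^N\big(-\Delta_i+W(x_i)\big)+\sum_{i<j}v_N(x_i-x_j)\qquad\text{on }L^2(\R^{3N}).
$$
By the Feynman--Kac formula, which we take as the definition of $\e^{-\beta H_N}$ for singular $v$, the trace $\Tr\e^{-\beta H_N}$ equals $Z_N$ for the canonical model in case (L). Let
$$
J^\circ_\beta(\mu)=\sup_{f\in C_{\rm b}(\R^3)}\Big(\langle f,\mu\rangle-\frac1\beta\log\Tr\e^{-\beta(-\Delta+W-f)}\Big).
$$

\begin{theorem}[Canonical model]\label{thm-trace}
Let $W\ge0$ be locally bounded, with $W(x)\to\infty$ as $|x|\to\infty$ and $\int\e^{-\beta W}<\infty$. Then $\gamma_N\to8\pi a$, and $\overline\mu_N$ satisfies a large deviation principle with speed $N\beta$ and rate function $J_\beta^\circ(\mu)+4\pi a\|\mu\|_2^2$. In particular,
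$$
-\lim_{N\to\infty}\frac1{N\beta}\log\Tr\e^{-\beta H_N}=\chi(\beta):=\inf_{\|\phi\|_2=1}\big(J^\circ_\beta(\phi^2)+4\pi a\|\phi\|_4^4\big).
$$
Moreover,
$$
\lim_{\beta\to\infty}\chi(\beta)=\chi^{\rm GP}:=\inf_{\|\phi\|_2=1}\big(\|\nabla\phi\|_2^2+\langle W,\phi^2\rangle+4\pi a\|\phi\|_4^4\big).
$$
\end{theorem}

As in the problem posed in \cite{ABKb,AMV}, the trace is not symmetrised. Such systems are discussed in \cite{LNR} for mean-field potentials, where no scattering length arises. We make no claim about Bose statistics or condensation; for the Gross--Pitaevskii limit of bosons at positive temperature see \cite{DSY}.

\section{Variational analysis}\label{sec-var}

For a symmetric kernel $k$ on $\Omega^2$ and signed measures $q,q'$, write $kq=\int k(\omega,\cdot)\,q(\d\omega)$ and $k(q,q')=\int kq\,\d q'$.

\subsection{The rate function and its contractions}\label{sec-contr}
For $r>0$ and $0<\tau<\beta$ put
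$$
k^\tau_r(\omega,\omega')=\int_{[\tau,\beta]^2}p_r(\omega_s-\omega'_t)\,\kappa(\d s,\d t),\qquad\Ecal_r^\tau(Q)=k_r^\tau(Q,Q).
$$
In the two models, $\Ecal^\tau_r(Q)$ equals $\beta^{-1}\|p_{r/2}*\int_\tau^\beta Q_t\,\d t\|_2^2$ and $\int_\tau^\beta\|p_{r/2}*Q_t\|_2^2\,\d t$, respectively. Hence $\Ecal_r^\tau$ is bounded, continuous and convex on $\Mcal_1(\Omega)$. It increases as $r$ or $\tau$ decreases, and $\Ecal=\sup_{r,\tau}\Ecal_r^\tau$. So $\Ecal$ is convex, lower semicontinuous and strictly positive. Since $H(\cdot|P)$ has compact level sets, so does $\Ical_\gamma$, and
\begin{equation}\label{blowup}
\lim_{\gamma\to\infty}\inf\Ical_\gamma=\infty.
\end{equation}

The function $\mu\mapsto\inf\{H(Q|P)\colon\mu_Q=\mu\}$ is convex and lower semicontinuous. Its Legendre transform is given by the Gibbs variational formula \eqref{gibbs}. By Fenchel--Moreau duality,
\begin{equation}\label{dual}
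\inf_{Q\colon\mu_Q=\mu}H(Q|P)=\sup_{f\in C_{\rm b}(\R^d)}\Big(\beta\langle f,\mu\rangle-\log\int\e^{\int_0^\beta f(\omega_t)\d t}\,\d P\Big).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor-occ}]
Apply the contraction principle to Theorem~\ref{main} and the map $Q\mapsto\mu_Q$. We have $H(Q|P)=H(Q|\P_\m)+\beta\langle W,\mu_Q\rangle$, and the right side of \eqref{dual} with $\P_\m$ in place of $P$ is $\beta J_\beta(\mu)$.
\end{proof}

\subsection{Regular measures}
A finite measure $\n$ on $\R^d$ has \emph{finite energy} if
\begin{equation}\label{energy}
\Ecal(\P_\n)=\int_{[0,\beta]^2}\|p_{(s+t)/2}*\n\|_2^2\,\kappa(\d s,\d t)<\infty.
\end{equation}
Call a probability measure $Q\ll P$ \emph{regular} if $\log\frac{\d Q}{\d P}$ and $\sup_t|\omega_t|$ are $Q$-essentially bounded and if, in case (F), $Q\le\P_\n$ for some $\n$ of finite energy.

\begin{lemma}\label{lem-reg}
In the setting of Theorem~\ref{main}, let $\Ical_\gamma(Q)<\infty$. Then there are regular $Q^n\to Q$ with $\limsup_n\Ical_\gamma(Q^n)\le\Ical_\gamma(Q)$.
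\end{lemma}

\begin{proof}
If $Q(E_n)\to1$, then $Q^n=Q(\cdot|E_n)$ tends to $Q$, $H(Q^n|P)\to H(Q|P)$ and $\Ecal(Q^n)\le\Ecal(Q)/Q(E_n)^2$. Such a conditioning makes any finite family of a.s.\ finite random variables bounded. This settles case (L).

In case (F) we have $Q\ll\P_{Q_0}$. It suffices to find sets $A_n\subset\R^d$ with $Q_0(A_n)\to1$ such that $\n=\1_{A_n}Q_0$ has finite energy. For then we can also condition on $\omega_0\in A_n$ and on a bound for $\d Q/\d\P_{Q_0}$. If $\m$ has a density, take the sets on which the density of $Q_0$ is at most $n$.

Otherwise $\gamma>0$, so $\Ecal(Q)<\infty$. For $Q_0$-a.e.\ $x$, the conditional law $Q^x$ given $\omega_0=x$ is absolutely continuous with respect to $\P_x$. By backward martingale convergence and Blumenthal's law, the total variation distance between the restrictions of $Q^x$ and $\P_x$ to $[0,t]$ vanishes as $t\downarrow0$. Hence the sets
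$$
A_n=\big\{x\colon Q^x(|\omega_t-x|\le\sqrt t)\ge\tfrac12\P_0(|\omega_1|\le1)\text{ for all }t\le\beta/n\big\}
$$
satisfy $Q_0(A_n)\to1$. Let $\sigma_t=\frac1t\int_t^{2t}Q_s\,\d s$. For $|x-y|\le\sqrt{2t}$ we have $p_t(\cdot-y)\ge c\,p_{t/2}(\cdot-x)$, with $c=c(d)>0$. For $2t\le\beta/n$ it follows that $p_t*\sigma_t\ge c'p_{t/2}*\n$, and so $\|p_{t/2}*\n\|_2\le C\|\sigma_t\|_2$. With $t_j=2^{-j}\beta$,
$$
\Ecal(\P_\n)\le4\sum_{j\ge1}\kappa([t_j,2t_j]^2)\|p_{t_j/2}*\n\|_2^2,\qquad
\sum_{j\ge1}\kappa([t_j,2t_j]^2)\|\sigma_{t_j}\|_2^2\le\Ecal(Q).
$$
The first bound comes from splitting \eqref{energy} according to $\max(s,t)\in(t_j,2t_j]$. The second comes from dropping cross terms (Hartree) or from Jensen's inequality (canonical). Thus $\n$ has finite energy.
\end{proof}

\section{Large-$N$ behaviour: Proof of Theorem~\ref{main}}\label{sec-proof}

It suffices to treat $\gamma<\infty$. Indeed, suppose that $\gamma_N\to\infty$. The value of \eqref{gammaN} for the potential $(v_N\wedge\theta)\1\{|x|\le\theta\}$ increases continuously from $0$ to $\gamma_N$ as $\theta$ grows. So we can lower $v_N$, which increases $Z_N$, to achieve any prescribed finite $\gamma$. The last claim of the theorem then follows from \eqref{blowup}.

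In this section we normalise $P$ to be a probability measure. We shall use that
\begin{equation}\label{dom}
P\le C_\tau\W\quad\text{on events that depend only on }(\omega_t)_{t\in[\tau,\beta]}.
\end{equation}
Indeed, without the trap and the normalisation, the density is $p_\tau*\m(\omega_\tau)$ in case (F) and $p_\tau(\omega_\tau-\omega_\beta)$ in case (L). In case (L) the same bound holds on $[0,\beta-\tau]$.

\subsection{Heuristics and strategy}
For intervals $I,I'\subset[0,\beta]$ define the rescaled Mayer function
$$
g_N^{I,I'}(\omega,\omega')=N\Big(1-\exp\Big\{-\int_{I\times I'}v_N(\omega_s-\omega_t')\,\kappa(\d s,\d t)\Big\}\Big).
$$
It is monotone and subadditive in each interval. We write $g_N$ if $I=I'=[0,\beta]$, and $f_N=g_N/N$. Then $\e^{-K_N}=\prod_{i<j}(1-f_N(\omega^i,\omega^j))$.

A path may interact strongly with several others, but it meets them at different places, so its partners rarely meet each other. As in Onsager's theory of thin rods \cite{On}, one expects the second virial term $\frac12g_N(Q,Q)$ to be the exact excess free energy. In general $g_N$ does not converge in $L^1$. We show instead that it is close to a bounded kernel as a bilinear form on bounded functions, that is, in the cut norm (Proposition~\ref{prop-cut}). Both large deviation bounds are then obtained by adding one path at a time.

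Several ingredients have precedents. Paths are integrated out successively in the lower bound of \cite{ABKb}. Our lower bound uses a weighted random greedy process, a standard device for independent sets; see \cite{JPPS} for a recent use in entropy bounds. The conditioning on convex sets in the upper bound is due to Csisz\'ar \cite{Cs}. Lemma~\ref{lem-early} adapts the second moment and maximal inequality method of multiparameter potential theory \cite{Kh}.

\subsection{Two motions}
For measurable $V\colon\R^d\to[0,\infty]$ put
$$
\phi_t(x)=\E_x\big[1-\e^{-\int_0^tV(\omega_s)\d s}\big],\quad \phi=\int_0^\infty\e^{-t}\phi_t\,\d t,\quad c_t(V)=\int\phi_t,\quad\cp(V)=\int\phi .
$$
Let $G=\int_0^\infty\e^{-t}p_t\,\d t$. If $V$ is bounded and integrable, the Feynman--Kac formula gives
\begin{equation}\label{FK}
\phi=G*\big(V(1-\phi)\big),\qquad\cp(V)=\int V(1-\phi).
\end{equation}

\begin{lemma}\label{lem-cap}
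For $t>0$ we have $\frac t{1+t}\cp(V)\le c_t(V)\le\e(1+t)\cp(V)$. Moreover, $c_t(V_n)/\cp(V_n)\to t$ whenever $0<\cp(V_n)\to0$.
\end{lemma}

\begin{proof}
Under $\W$, given $\omega_s=x$, the reversed past and the future are independent Brownian motions from $x$. Therefore
\begin{equation}\label{defect}
c_s+c_t-c_{s+t}=\int\phi_s\phi_t\ge0.
\end{equation}
In particular $c_s\le(1+s/t)c_t$ for all $s,t>0$. Also $\phi_t\le\e^t\phi$, since $\phi_t$ increases in $t$. These two facts give the inequalities.

Split $G=G\wedge L+(G-L)_+$ in \eqref{FK} and use $\phi\le1$ to get
$$
\int\phi^2\le L\cp(V)^2+\|(G-L)_+\|_1\cp(V),\qquad L>0.
$$
This extends to all $V$ by monotone convergence. Hence \eqref{defect} is $o(\cp(V_n))$ for $V=V_n$. By Helly's theorem, every subsequence of the increasing functions $t\mapsto c_t(V_n)/\cp(V_n)$ has a pointwise convergent subsequence. The limit is additive and increasing, hence linear. Its integral against $\e^{-t}\d t$ is $1$ by dominated convergence, so its slope is $1$.
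\end{proof}

Let $\zeta_N^{I,I'}=g_N^{I,I'}(\delta_\omega,\W)=\int g_N^{I,I'}(\omega,\omega')\,\W(\d\omega')$. By translation invariance of $\W$, this function of $\omega$ depends only on the increments of $\omega$ in $I$. Put $b_N(I,I')=\E_0[\zeta_N^{I,I'}]$, so that $b_N([0,\beta],[0,\beta])=\beta\gamma_N$.

\begin{lemma}\label{lem-add}
For all $I,I'$ we have $\E_0[(\zeta_N^{I,I'})^2]\le2b_N(I,I')^2$ and $b_N(I,I')\to\gamma\,\kappa(I\times I')$.
\end{lemma}

\begin{proof}
For the first claim we may take $v_N$ bounded and integrable, by monotone convergence. Let $I=[s_0,s_1]$ and $\zeta(s)=\zeta_N^{[s_0,s],I'}$. This process is adapted, increasing and Lipschitz, and $\zeta(s_0)=0$. Subadditivity gives
$$
\zeta(s_1)^2=2\int_I\big(\zeta(s_1)-\zeta(s)\big)\,\d\zeta(s)\le2\int_I\zeta_N^{[s,s_1],I'}\,\d\zeta(s).
$$
The last integrand is independent of the path up to time $s$ and has mean at most $b_N(I,I')$. The first claim follows.

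In the canonical model, $b_N(I,I')=Nc_{2s}(v_N/2)$ with $s=|I\cap I'|$. The second claim is then immediate from Lemma~\ref{lem-cap}.

In the Hartree model, $b_N(I,I')$ is a symmetric function $b_N(s,t)$ of the two lengths, and
$$
b_N(s,t)=N\,\E_0[c_s(V_{N,t})],\qquad V_{N,t}=\frac1\beta\int_0^tv_N(\cdot-\omega_u)\,\d u.
$$
The variables $Nc_\beta(V_{N,t})=\zeta_N^{[0,t],[0,\beta]}$ are bounded in $L^2$ for large $N$, by the first claim. By Lemma~\ref{lem-cap}, so are $N\cp(V_{N,t})$, and $b_N(s,t)-sN\E_0[\cp(V_{N,t})]\to0$ for each $s$. Thus $b_N(s,t)=\frac s\beta b_N(\beta,t)+o(1)$. By symmetry, $b_N(s,t)\to\gamma st/\beta$.
\end{proof}

Let $\mathcal B_{\tau,R}$ be the set of signed measures on $\Omega$ whose restriction to the time interval $[\tau,\beta]$ has a $\W$-density of modulus at most $R\,\1\{|\omega_\tau|\le R\}$.

\begin{prop}[Approximation by bounded kernels]\label{prop-cut}
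For $0<\tau<\beta$ and $R>0$,
$$
\lim_{r\downarrow0}\ \limsup_{N\to\infty}\ \sup_{q,q'\in\mathcal B_{\tau,R}}\big|\big(g_N^{[\tau,\beta],[\tau,\beta]}-\gamma k_r^\tau\big)(q,q')\big|=0 .
$$
\end{prop}

\begin{proof}
Shift time so that the interval becomes $[0,T]$. By bilinearity it suffices to consider measures $F\W$ and $F'\W$, abbreviated to $F$ and $F'$, with $|F|,|F'|\le\1\{|\omega_0|\le R\}$. All estimates are uniform in $F,F'$, and $C$ depends only on $d,\beta,R,\gamma$.

Let $h=T/n$, $t_i=ih$, $I_i=[t_i,t_{i+1}]$, $\kappa_{ij}=\kappa(I_i\times I_j)$ and $g^{ij}=g_N^{I_i,I_j}$, for $0\le i,j<n$. Note that $\sum_j\kappa_{ij}\le h$. Either $\kappa_{ij}=0$ and $g^{ij}=0$, or $\kappa_{ij}=\kappa_{00}$ and $g^{ij}$ is obtained from $g^{00}$ by time shifts. Let $F_i$ be the $\W$-conditional expectation of $F$ given the path up to time $t_i$. It obeys the same bound as $F$, and
\begin{equation}\label{orth}
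\sum_i\|F_{i+1}-F_i\|^2_{L^2(\W)}\le C.
\end{equation}
We let $N\to\infty$ first and then $n\to\infty$.

\emph{Step 1: splitting into blocks.} The kernel $\sum_{ij}g^{ij}-g_N^{[0,T],[0,T]}$ is nonnegative. By Lemma~\ref{lem-add}, its $\P_0\otimes\W$-integral vanishes as $N\to\infty$. So we may work with $\sum_{ij}g^{ij}(F,F')=\sum_{ij}g^{ij}(F_{i+1},F'_{j+1})$.

\emph{Step 2: freezing the densities.} For large $N$, Lemma~\ref{lem-add} and the Cauchy--Schwarz inequality give
$$
|g^{ij}(F_{i+1},F'_{j+1})-g^{ij}(F_i,F'_j)|\le C\kappa_{ij}\big(\|F_{i+1}-F_i\|_{L^2(\W)}+\|F'_{j+1}-F'_j\|_{L^2(\W)}\big).
$$
By \eqref{orth}, these errors sum to at most $Ch\sqrt n\le C\sqrt h$. Let $\rho_i$ be the Lebesgue density of $\omega_{t_i}$ under $F\W$, that is, the conditional expectation of $F$ given $\omega_{t_i}$. Define $\rho_j'$ from $F'$ likewise. Their $L^2$-norms are at most $C$. By the Markov property,
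$$
g^{ij}(F_i,F'_j)=\kappa_{ij}\langle\rho_i,w*\rho'_j\rangle,\qquad w(x)=\kappa_{00}^{-1}g^{00}(\P_x,\P_0).
$$

\emph{Step 3: $w$ approximates $\gamma\delta_0$.} By Lemma~\ref{lem-add}, $\int w\to\gamma$ as $N\to\infty$. Let $\eta>0$. If two paths start more than $3\eta$ apart and neither moves further than $\eta$, then only $v_N\1\{|x|>\eta\}$ acts. Hence, by the second moment bound in Lemma~\ref{lem-add}, for large $N$,
$$
\int_{|x|>3\eta}w\le N\int_{|x|>\eta}v_N+C\,\P_0\Big(\sup_{t\le h}|\omega_t|>\eta\Big)^{1/2}.
$$
Together with Assumption (v), this shows that for each $\theta>0$
\begin{equation}\label{wdelta}
\lim_{n\to\infty}\limsup_{N\to\infty}\|p_\theta*w-\gamma p_\theta\|_1=0.
\end{equation}

\emph{Step 4: smoothness of the marginals.} Fix $\theta\in(0,1)$ and let $l=\lceil\theta/h\rceil$. For $i\ge l$, the function $\rho_i-p_{lh}*\rho_{i-l}$ is the conditional expectation of $F_i-F_{i-l}$ given $\omega_{t_i}$. By \eqref{orth} and orthogonality of martingale increments, $\sum_{i\ge l}\|\rho_i-p_{lh}*\rho_{i-l}\|_2^2\le Cl$. Put $\sigma_i=p_{lh-\theta}*\rho_{i-l}$ for $i\ge l$ (with $p_0=\delta_0$), and $\sigma_i=0$ for $i<l$. Then $\|\sigma_i\|_2\le C$ and $\sum_ih\|\rho_i-p_\theta*\sigma_i\|_2\le C\sqrt{\theta+h}$. By Young's inequality,
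$$
\sum_{ij}\kappa_{ij}\big|\langle\rho_i,(w-\gamma p_r)*\rho_j'\rangle\big|\le C\sqrt{\theta+h}+C\|p_\theta*w-\gamma p_{\theta+r}\|_1 .
$$
Finally, $p_r$ is Lipschitz, so $\sum_{ij}\kappa_{ij}\langle\rho_i,p_r*\rho'_j\rangle$ differs from $k_r^\tau(F,F')$ by at most $C_r\sqrt h$.

By these steps and \eqref{wdelta}, the limit superior in the proposition is at most $C\sqrt\theta+C\|p_\theta-p_{\theta+r}\|_1$. Let $r\downarrow0$ and then $\theta\downarrow0$.
\end{proof}

\subsection{Proof of the upper bound}
The following inequality uses nothing about the interaction except that it is symmetric and nonnegative.

\begin{lemma}[Entropy and the Mayer function]\label{lem-ent}
Let $(X_1,\dots,X_N)$ have an exchangeable law $\bQ$ on $\Omega^N$, with expectation $\bE$, such that $\Phi=H(\bQ|P^{\otimes N})+\bE[K_N]$ is finite. Let $q_i$ be the conditional law of $X_i$ given $X_1,\dots,X_{i-1}$. Then
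$$
\Phi\ge NH(q_1|P)+\sum_{i=1}^N(N-i)\,\bE\big[f_N(q_i,q_i)\big].
$$
\end{lemma}

\begin{proof}
Put $\Pi_j(\omega)=\prod_{i<j}(1-f_N(X_i,\omega))$ and $S_j(\omega)=\sum_{i<j}f_Nq_i(\omega)$. Both are functions of $X_1,\dots,X_{j-1}$. Since $(1-x)\e^x\le1$, the sequence $\Pi_j(\omega)\e^{S_j(\omega)}$ is a supermartingale for each $\omega$. Hence $Y_j=\int\Pi_j\e^{S_j}\,\d q_1$ has mean at most $1$. By \eqref{gibbs},
$$
H(q_j|q_1)-\int\log\Pi_j\,\d q_j\ge\int S_j\,\d q_j-\log Y_j\ge\sum_{i<j}f_N(q_i,q_j)+1-Y_j.
$$
Take expectations and sum over $j$. By the chain rule for entropy, the left side becomes $H(\bQ|q_1^{\otimes N})+\bE[K_N]=\Phi-NH(q_1|P)$. By exchangeability, the conditional expectation of $q_j$ given $X_1,\dots,X_{i-1}$ is $q_i$ for $j>i$. Thus $\bE[f_N(q_i,q_j)]=\bE[f_N(q_i,q_i)]$.
\end{proof}

Fix $r,\tau,\delta>0$. We claim that, for all large $N$ and all probability measures $q\ll P$,
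\begin{equation}\label{minor}
g_N(q,q)\ge\gamma\Ecal_r^\tau(q)-\delta\big(1+H(q|P)\big).
\end{equation}
Let $A=\{\d q/\d P>R\}\cup\{|\omega_\tau|>R\}$. Then $P(A)\le1/R+P(|\omega_\tau|>R)$. By \eqref{entineq}, $q(A)\le\eta_R(1+H(q|P))$, where $\eta_R$ does not depend on $q$ and vanishes as $R\to\infty$. By \eqref{dom}, $\tilde q=\1_{A^{\rm c}}q$ lies in $\mathcal B_{\tau,R'}$ for some $R'=R'(\tau,R)$. Proposition~\ref{prop-cut} and the monotonicity of $\Ecal_r^\tau$ in $r$ give, uniformly in $q$,
$$
g_N(q,q)\ge\gamma\Ecal_r^\tau(\tilde q)-o(1)\ge\gamma\Ecal^\tau_r(q)-2\gamma\beta p_r(0)\,q(A)-o(1).
$$
Choosing $R$ large proves \eqref{minor}.

Let $\mathcal A\subset\Mcal_1(\Omega)$ be closed and convex with $Z_N(\mathcal A)>0$. Apply Lemma~\ref{lem-ent} to
$$
\bQ=Z_N(\mathcal A)^{-1}\1\{L_N\in\mathcal A\}\,\e^{-K_N}P^{\otimes N}.
$$
Here $\Phi=-\log Z_N(\mathcal A)$, $\bE[q_i]=q_1=\bE[L_N]\in\mathcal A$ and $\sum_i\bE[H(q_i|P)]\le\Phi$. By \eqref{minor} and the convexity of $\Ecal_r^\tau$,
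$$
\Phi\ge NH(q_1|P)+\frac{N-1}2\gamma\Ecal_r^\tau(q_1)-\delta(N+\Phi).
$$
Since $\delta$ is arbitrary,
$$
\limsup_{N\to\infty}\frac1N\log Z_N(\mathcal A)\le-\inf_{\mathcal A}\Big(H(\cdot|P)+\frac\gamma2\Ecal_r^\tau\Big).
$$
Given $Q$ and $c<\Ical_\gamma(Q)$, choose $r,\tau$ such that the functional on the right exceeds $c$ at $Q$. By lower semicontinuity it exceeds $c$ on a closed convex neighbourhood of $Q$. A finite covering now gives the upper bound for compact sets. Since $\e^{-K_N}\le1$, exponential tightness is inherited from Sanov's theorem, and the bound extends to closed sets. \qed

\subsection{Interaction at early times}
For the lower bound we must control the times in $[0,\tau]$, where \eqref{dom} is not available. We start with a moment estimate, for which we let the Brownian motions run up to time $2\beta$. Put
$$
\Gamma_\tau=\int_{[0,\tau]^2}p_{s+t}\,\kappa(\d s,\d t),\qquad\Gamma=\Gamma_{2\beta}.
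$$
These functions are integrable and positive definite.

\begin{lemma}\label{lem-mom}
Let $D=[0,S]\times[0,T]$ with $S,T\le2\beta$, let $\nu\ge0$ be integrable, and put $A_D=\int_D\nu(\omega_s-\omega'_t)\,\kappa(\d s,\d t)$. For initial measures $\n,\n'$ let
$$
\mathsf e=\sup_z\int_D\kappa(\d s,\d t)\iint\n(\d x)\,\n'(\d y)\,p_{s+t}(z-x+y).
$$
Then the integrals of $A_D$ and $A_D^2$ under $\P_\n\otimes\P_{\n'}$ are at most $\mathsf e\|\nu\|_1$ and $4\mathsf e\langle\nu,\Gamma*\nu\rangle$, respectively.
\end{lemma}

\begin{proof}
The first bound is immediate. In the canonical model, order the two times and use the Markov property. The second bound then follows from the first, applied to $2\nu\cdot(\Gamma*\nu)$.

In the Hartree model put $\rho=\int_0^Sp_s*\n\,\d s$, $\rho'=\int_0^Tp_t*\n'\,\d t$ and $G_0=\int_0^{2\beta}p_t\,\d t$. Then $G_0*G_0=\beta\Gamma$. By the Markov property for each path, the second moment is at most
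$$
\beta^{-2}\int_{\R^{4d}}\big(\rho(x)+\rho(\tilde x)\big)\big(\rho'(y)+\rho'(\tilde y)\big)G_0(x-\tilde x)G_0(y-\tilde y)\,\nu(x-y)\nu(\tilde x-\tilde y).
$$
Integrate first over a common translation of the four points. This affects only the first two factors and gives at most $4\beta\mathsf e$. The remaining integral is $\langle\nu,G_0*G_0*\nu\rangle$.
\end{proof}

For $D=[0,\beta]^2$ and $\P_0\otimes\W$ we have $\mathsf e=\beta$, and the first bound is an equality. Since $1-\e^{-x}\ge x-x^2/2$, we obtain
\begin{equation}\label{born}
\gamma_N/N\ge\|\nu\|_1-2\langle\nu,\Gamma*\nu\rangle\qquad\text{for all integrable }0\le\nu\le v_N.
\end{equation}

\begin{lemma}\label{lem-early}
If $Q$ is regular, then $\lim_{\tau\downarrow0}\limsup_{N\to\infty}g_N^{[0,\tau],[0,\beta]}(Q,Q)=0$.
\end{lemma}

\begin{proof}
In case (L), let $I'$ be either half of $[0,\beta]$, and let $\tau\le\beta/2$. On each half, $Q$ is dominated by a multiple of $\W$, and the paths are bounded under $Q$. So $g_N^{[0,\tau],I'}(Q,Q)\le Cb_N([0,\tau],I')$ with $C$ independent of $\tau$, and Lemma~\ref{lem-add} applies.

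In case (F) we may replace $Q$ by $\P_\n$, where $\n$ has finite energy. Let $0\le v\le v_N$ be bounded and integrable. The functional
$$
\psi\mapsto\langle v\psi,\Gamma*(v\psi)\rangle+\int v\,(1-\psi)^2
$$
is continuous, convex and coercive on the nonnegative functions in $L^2(v\,\d x)$. Let $\psi$ be a minimiser and $\nu=v\psi$. The Euler--Lagrange condition reads $\psi=(1-\Gamma*\nu)_+$, and we choose the version of $\psi$ for which it holds everywhere. Thus
$$
\nu\le v,\qquad\langle\nu,\Gamma*\nu\rangle\le\|\nu\|_1,\qquad v\le2\nu\ \text{ on }\{\Gamma*\nu\le\tfrac12\}.
$$
Applying \eqref{born} to $\nu/4$ gives $\|\nu\|_1\le8\gamma_N/N$. The function $\Gamma-\Gamma_\tau$ is bounded. Hence, for $N$ beyond a threshold that does not depend on $v$, we have $v\le2\nu$ on $\{\Gamma_\tau*\nu\le\frac14\}$.

Let $D_0=([0,\tau]\times[0,\beta])\cap\operatorname{supp}\kappa$ and $D=[0,2\tau]\times[0,2\beta]$. Then
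\begin{equation}\label{split}
1-\exp\Big\{-\int_{D_0}v(\omega_s-\omega'_t)\,\d\kappa\Big\}\le2A_D+\1\Big\{\sup_{(s,t)\in D_0}\Gamma_\tau*\nu(\omega_s-\omega_t')>\tfrac14\Big\}.
\end{equation}
For $(s,t)\in D_0$, the conditional expectation of $A_D$ given $\omega|_{[0,s]}$ and $\omega'|_{[0,t]}$ is at least $\Gamma_\tau*\nu(\omega_s-\omega_t')$. The latter is continuous in $(s,t)$. Doob's $L^2$ inequality, applied once in each parameter, bounds the integral of the indicator by $16\cdot16$ times that of $A_D^2$.

By Lemma~\ref{lem-mom}, the $\P_\n\otimes\P_\n$-integral of \eqref{split} is therefore at most $C\mathsf e\gamma_N/N$, with an absolute constant $C$. Letting $v\uparrow v_N$ gives $g_N^{[0,\tau],[0,\beta]}(\P_\n,\P_\n)\le C\mathsf e\gamma_N$. By the Cauchy--Schwarz inequality, $\mathsf e\le\int_D\|p_{(s+t)/2}*\n\|_2^2\,\d\kappa$. This vanishes as $\tau\downarrow0$, by \eqref{energy}.
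\end{proof}

\subsection{Proof of the lower bound}
By Lemma~\ref{lem-reg} it suffices to prove
\begin{equation}\label{lower}
\liminf_{N\to\infty}\frac1N\log Z_N(\mathcal O)\ge-\Ical_\gamma(Q)
\end{equation}
for regular $Q$ with $\Ical_\gamma(Q)<\infty$, and for neighbourhoods $\mathcal O$ of $Q$ defined by finitely many bounded continuous test functions.

By subadditivity, $0\le g_N-g_N^{[\tau,\beta],[\tau,\beta]}\le g_N^{[0,\tau],[0,\beta]}+g_N^{[0,\beta],[0,\tau]}$. Combine this with Lemma~\ref{lem-early}, \eqref{dom} and Proposition~\ref{prop-cut}. For each $\delta>0$ we find a bounded kernel $k=\gamma k_r^\tau$ such that, for large $N$,
\begin{equation}\label{cut}
\sup_{|\varphi|,|\varphi'|\le1}|(g_N-k)(\varphi Q,\varphi'Q)|\le\delta .
\end{equation}
In particular, $\limsup_Ng_N(Q,Q)\le\gamma\Ecal(Q)$.

\emph{Step 1: truncation.} Let $E_N=\{g_NQ\le\Lambda\}$ and $\hat Q=Q(\cdot|E_N)$. By Markov's inequality, $Q(E_N^{\rm c})=O(1/\Lambda)$ uniformly in large $N$. Given $\eta>0$, fix $\Lambda$ so large that the following hold for large $N$: $Q(E_N)\ge\frac12$; the measure $\hat Q$ satisfies the inequalities defining $\mathcal O$ with half the tolerance; and
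\begin{equation}\label{hatQ}
H(\hat Q|P)+\tfrac12g_N(\hat Q,\hat Q)\le\Ical_\gamma(Q)+\eta.
\end{equation}
From now on all functions live on $E_N$. Norms, scalar products and integral operators refer to $\hat Q$, and $C$ depends only on $\Lambda$. The function $u=g_N1$ is at most $2\Lambda$, so $g_N$ has norm at most $2\Lambda$ on $L^1$. By \eqref{cut}, $g_N-k$ has norm at most $4\delta$ from $L^\infty$ to $L^1$. We take $N\ge4\Lambda$ so large that $(1+\|k\|_\infty)N^{-1/2}\le\delta$.

\emph{Step 2: sequential insertion.} We construct random paths $X_1,\dots,X_N$, with law $\bQ$ and expectation $\bE$. Start with $\Theta_1=1$, and put $m_j=\langle\Theta_j,1\rangle$ and $\sigma=\min\{j\colon m_j<\frac12\}$. For $j<\sigma$, sample $X_j$ with $\hat Q$-density $q_j=\Theta_j/m_j$, and set
$$
\Theta_{j+1}=\Theta_j\,\frac{1-g_N(X_j,\cdot)/N}{1-u/N}.
$$
For $j\ge\sigma$, sample $X_j$ from $\hat Q$ and set $\Theta_{j+1}=\Theta_j$. Then $0\le\Theta_j\le\e^{4\Lambda}$ for $j\le N$.

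Write $\Theta_j=1+D_j+M_j$, where $D_1=M_1=0$, both sequences are constant from $\sigma$ on, and for $j<\sigma$
$$
D_{j+1}-D_j=\frac{\Theta_j\,(u-g_Nq_j)}{N-u},\qquad M_{j+1}-M_j=\frac{\Theta_j\,(g_Nq_j-g_N(X_j,\cdot))}{N-u}.
$$
We have $|D_{j+1}-D_j|\le C/N$, so $|D_j|\le C$ and $|M_j|\le C$ pointwise. The increments of $M$ have conditional mean zero. Their $L^1$-norm is at most $C/N$, because $\|g_N(X_j,\cdot)\|_1=u(X_j)$. By Doob's inequality, for bounded deterministic $\varphi$,
\begin{equation}\label{doob}
\bE\max_{j\le N}|\langle M_j,\varphi\rangle|\le C\|\varphi\|_\infty N^{-1/2}.
\end{equation}
Taking $\varphi=k(\omega,\cdot)$ and integrating over $\omega$, we get
$$
\bE\|g_NM_j\|_1\le\bE\|(g_N-k)M_j\|_1+\bE\|kM_j\|_1\le C\delta .
$$
For $j<\sigma$ we have $g_Nq_j-u=m_j^{-1}\big(g_N(\Theta_j-1)-(m_j-1)u\big)$. Hence
$$
\|D_{j+1}-D_j\|_1\le\frac CN\big(\|D_j\|_1+\|g_NM_j\|_1+|\langle M_j,1\rangle|\big).
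$$
The discrete Gronwall lemma yields $\bE\sum_{j<N}\|D_{j+1}-D_j\|_1\le C\delta$. Together with \eqref{doob},
\begin{equation}\label{theta}
\bE\max_{j\le N}|\langle\Theta_j-1,\varphi\rangle|\le C\delta\|\varphi\|_\infty.
\end{equation}
In particular, $\bE\max_{j\le N}|m_j-1|\le C\delta$ and $\bQ(\sigma\le N)\le C\delta$. Furthermore, for deterministic weights $|a_j|\le1$,
\begin{equation}\label{lln}
\bE\Big|\frac1N\sum_{j=1}^Na_j\big(\varphi(X_j)-\langle\varphi,1\rangle\big)\Big|\le C\delta\|\varphi\|_\infty .
\end{equation}
Indeed, \eqref{theta} controls the conditional means of the summands, and the remaining martingale contributes at most $2\|\varphi\|_\infty N^{-1/2}$.

\emph{Step 3: change of measure.} On $\{\sigma>N\}$, the density of $\bQ$ with respect to $\hat Q^{\otimes N}$ is
$$
\prod_j\frac{\Theta_j(X_j)}{m_j}=\e^{-K_N}\prod_jm_j^{-1}\Big(1-\frac{u(X_j)}N\Big)^{-(j-1)}.
$$
Therefore $Z_N(\mathcal O)\ge\bE[\e^{N\Xi};\,\sigma>N,\,L_N\in\mathcal O]$, where
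$$
\Xi=\frac1N\sum_{j=1}^N\Big(-\log\frac{\d\hat Q}{\d P}(X_j)+\log m_j+(j-1)\log\Big(1-\frac{u(X_j)}N\Big)\Big).
$$
The last term in the bracket equals $-\frac{j-1}Nu(X_j)+O(1/N)$. Apply \eqref{lln} to $u$ with $a_j=(j-1)/N$, to the uniformly bounded function $\log\frac{\d\hat Q}{\d P}$, and to the test functions defining $\mathcal O$. If $\delta$ is small and $N$ is large, then with $\bQ$-probability at least $\frac12$ we have $\sigma>N$, $L_N\in\mathcal O$ and
$$
\Xi\ge-H(\hat Q|P)-\tfrac12g_N(\hat Q,\hat Q)-\eta.
$$
By \eqref{hatQ}, $Z_N(\mathcal O)\ge\frac12\e^{-N(\Ical_\gamma(Q)+2\eta)}$. This proves \eqref{lower} and Theorem~\ref{main}. \qed

\section{The coupling constant: Proofs of Theorems~\ref{thm-const} and \ref{thm-trace}}\label{sec-const}

The potentials in both theorems clearly satisfy Assumption (v).

\subsection{The Hartree model}
We write $\eps=\eps_N$ and $v^\eps=\eps^{-d}v(\cdot/\eps)$.

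\begin{proof}[Proof of (i)]
For $d\le3$ the function $\Gamma$ is bounded. By \eqref{born} and $1-\e^{-x}\le x$, we have $\bar v-2\|\Gamma\|_\infty\bar v^2/N\le\gamma_N\le\bar v$.
\end{proof}

\begin{proof}[Proof of (ii)]
We use that the Green potential of a four-dimensional path is concentrated along the path. This idea goes back to Lawler's non-intersection estimates \cite{La}; see \cite{ASS} for the Wiener sausage.

Replacing $v$ by $v'$ changes $\gamma_N$ by at most $\|v-v'\|_1$. So we may take $v$ continuous with compact support. Let $B$ be a Brownian motion from $0$, and let $V=\frac1{N\beta}\int_0^\beta v^\eps(\cdot-B_t)\,\d t$. Since $\cp(V)\le\int V=\bar v/N$, Lemma~\ref{lem-cap} gives $\gamma_N=N\E[\cp(V)]+o(1)$.

Integrating the first identity in \eqref{FK} against $V$ gives $\int V=\int V(1-\phi)(1+G*V)$. Put $\ell=\log(1/\eps)$ and $\theta_N=\bar v\ell/(4\pi^2N\beta)$. Then
\begin{align*}
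\big|(1+\theta_N)N\E[\cp(V)]-\bar v\big|&\le N\,\E\int V\,|G*V-\theta_N|\\
&=\frac1\beta\int_0^\beta\d s\int\d z\,v(z)\,\E\big|G*V(B_s+\eps z)-\theta_N\big|.
\end{align*}
It suffices to show that this is $o(\theta_N)$. Splitting the path at time $s$ writes $N\beta\,G*V(B_s+\eps z)$ as a sum of two terms, distributed as $S_s$ and $S_{\beta-s}$, where
$$
S_T=\int_0^TG*v^\eps(\eps z-B_t)\,\d t.
$$
The mean of the integrand is at most $C\min(\eps^{-2},t^{-1})$, so $\E[S_\beta]\le C\ell$ uniformly in $z$. By dominated convergence, it remains to show that $S_T/\ell\to\bar v/(8\pi^2)$ in $L^1$, for fixed $z$ and $T>0$.

As $t\downarrow0$, $tG(\sqrt t\,x)$ increases to $(4\pi^2|x|^2)^{-1}$. The variables $|y-B_1|^{-2}$, $y\in\R^4$, are uniformly integrable. By Brownian scaling it follows that
$$
t\,\E\Big|G*v^\eps(\eps z-B_t)-\frac{\bar v}{4\pi^2|B_t|^2}\Big|\to0\qquad\text{as }t\to0\text{ and }\eps^2/t\to0.
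$$
Hence $S_T=\frac{\bar v}{4\pi^2}\int_{\eps^2}^T|B_t|^{-2}\d t+o(\ell)$ in $L^1$. The process $\e^{u/2}B_{\e^{-u}}$ is stationary and ergodic, and $\E[|B_1|^{-2}]=\frac14$. By the ergodic theorem, the last integral is $\ell/2+o(\ell)$ in $L^1$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\lambda_N=\eps^{4-d}/(N\beta)$. Let $Y_z^{s,t}$ be defined like $Y_z$, with the integral restricted to the rectangle $\eps^{-2}([-s,\beta-s]\times[-t,\beta-t])$. For measurable $\Phi\ge0$,
$$
\frac N\beta\int U_N\Phi(U_N)\,\d(\P_0\otimes\W)=\frac1{\beta^2}\int_0^\beta\!\!\int_0^\beta\d s\,\d t\int\d z\,v(z)\,\E\big[\Phi(\lambda_NY_z^{s,t})\big].
$$
To see this, write out the first factor $U_N$, substitute $\eps z=\omega_s-\omega_t'$ for the starting point of $\omega'$, and use Brownian scaling.

The choice $\Phi=\1_{\{0\}}$ shows that $Y_z>0$ a.s., for $v(z)\d z$-a.e.\ $z$. Also, $\E[Y_z]$ is a multiple of $v*|\cdot|^{4-d}(z)$, which is finite a.e. The choice $\Phi=\Psi$ gives $\gamma_N$ on the left. Since $Y_z^{s,t}\to Y_z\in(0,\infty)$ for $0<s,t<\beta$, dominated convergence gives the limit. The last assertion holds because $\Psi$ decreases strictly from $1$ to $0$.
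\end{proof}

\begin{proof}[Proof of (iv)]
By scaling, $\gamma_N=\beta\,b(T)/T^2$ with $T=\beta\eps^{-2}$, where
$$
b(T)=\int\d x\,\E\Big[1-\exp\Big\{-\frac1\beta\int_0^T\!\!\int_0^Tv(x+B_s-B'_t)\,\d s\,\d t\Big\}\Big].
$$
This is finite, because $v$ is integrable outside a ball and $\sup_{t\le T}|B_t|$ has a finite $d$-th moment. Subadditivity gives $b(T)\le\lceil T/S\rceil^2b(S)$, so $b(T)/T^2\to\inf_Sb(S)/S^2$. The limit is positive by (iii), applied to an integrable minorant of $v$.
\end{proof}

\subsection{The canonical model}
\begin{proof}[Proof of Theorem~\ref{thm-trace}]
By Jensen's inequality, $P(\Omega)\le p_\beta(0)\int\e^{-\beta W}<\infty$. Next,
$$
\cp(V)=\inf_{\phi\in H^1}\Big(\|\nabla\phi\|_2^2+\|\phi\|_2^2+\int V(1-\phi)^2\Big).
$$
For bounded integrable $V$ this holds because \eqref{FK} is the Euler--Lagrange equation. For general $V$, approximate from below and use weak lower semicontinuity along the minimisers. By scaling,
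$$
N\cp(v_N/2)=\inf_{\phi\in H^1}\Big(\|\nabla\phi\|_2^2+N^{-2}\|\phi\|_2^2+\frac12\int v\,(1-\phi)^2\Big)\to4\pi a.
$$
Lemma~\ref{lem-cap} now gives $\gamma_N=\frac N\beta c_{2\beta}(v_N/2)\to8\pi a$, and Theorem~\ref{main} applies.

The measure $P$ is invariant under rotations of the time circle. For $Q\ll P$, let $\bar Q$ be the average of $Q$ over these rotations. Then $\bar Q_t=\mu_Q$ for all $t$. By convexity, $H(\bar Q|P)\le H(Q|P)$ and $\Ecal(\bar Q)=\beta\|\mu_Q\|_2^2\le\Ecal(Q)$. With \eqref{dual}, this gives
$$
\inf\{\Ical_{8\pi a}(Q)\colon\mu_Q=\mu\}=\beta\big(J_\beta^\circ(\mu)+4\pi a\|\mu\|_2^2\big).
$$
The contraction principle yields the assertions for fixed $\beta$.

Let $\mathsf h=-\Delta+W$. For normalised $\phi$ we have $\Tr\e^{-\beta(\mathsf h-f)}\ge\e^{-\beta\langle\phi,(\mathsf h-f)\phi\rangle}$. Hence $J^\circ_\beta(\phi^2)\le\langle\phi,\mathsf h\phi\rangle$, and so $\chi(\beta)\le\chi^{\rm GP}$.

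By \cite[Th.~2.1 and App.~A]{LSY}, the Gross--Pitaevskii minimiser $\phi_*$ is bounded, continuous and strictly positive. It is an eigenfunction of $\mathsf h+8\pi a\phi_*^2$ with eigenvalue $\chi^{\rm GP}+4\pi a\|\phi_*\|_4^4$. Being positive, it is the ground state. Take $f=-8\pi a\phi_*^2$ in $J^\circ_\beta$ and complete the square to get
$$
\chi(\beta)\ge-\frac1\beta\log\Tr\e^{-\beta(\mathsf h+8\pi a\phi_*^2)}-4\pi a\|\phi_*\|_4^4.
$$
The right side tends to $\chi^{\rm GP}$ as $\beta\to\infty$.
\end{proof}

\section{Appendix: Large deviations and entropy}
Finite measures $Z_N(\cdot)$ satisfy a large deviation principle with speed $a_N$ and rate function $\Ical$ if $\limsup a_N^{-1}\log Z_N(\mathcal A)\le-\inf_{\mathcal A}\Ical$ for closed sets $\mathcal A$, and $\liminf a_N^{-1}\log Z_N(\mathcal O)\ge-\inf_{\mathcal O}\Ical$ for open sets $\mathcal O$. If $\Ical$ has compact level sets, the principle passes to images under a continuous map, with the infimum of $\Ical$ over the fibres as rate function (contraction principle). Empirical measures of i.i.d.\ variables in a Polish space are exponentially tight, and $H(\cdot|P)$ has compact level sets. See \cite{DZ} for these facts.

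For measurable $\varphi$ bounded from above, the Gibbs variational formula states that
\begin{equation}\label{gibbs}
\log\int\e^\varphi\,\d P=\sup_{Q\in\Mcal_1(\Omega)}\Big(\int\varphi\,\d Q-H(Q|P)\Big).
\end{equation}
For a probability measure $P$, the choice $\varphi=\1_A\log(1/P(A))$ gives
\begin{equation}\label{entineq}
Q(A)\le\frac{H(Q|P)+\log2}{\log(1/P(A))}.
\end{equation}

\end{document}
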